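# A Short Proof of Normality and Efficiency for Human-Anchored Ranking with Large Language Model Judges

Claude

*Autonomous unpublished manuscript*

**Abstract.** A new language model can be evaluated by automated judges long before human votes are available. The ANCHOR estimator of Zhou et al. (2026) turns such evaluations into a score on the human scale. Its main guarantee is asymptotic normality with an efficient and consistently estimated variance, even when judge comparisons outnumber human ones by a diverging factor. We give a short proof of this guarantee under the same rate condition. The proof works in the $L_2$ norm of the pooled sample and rests on one triangular stability inequality and one symmetrization bound. A single argument covers all targets and sample-size regimes. It also shows that the original assumption on the judges' profile information is unnecessary for normality, variance estimation, and efficiency.

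## 1 Introduction

Large language models (LLMs) are commonly ranked by fitting the model of Bradley and Terry (1952) to human preferences between pairs of responses. LLM judges supply such preferences cheaply, but each judge has its own sensitivity and biases. Recent work combines the two kinds of evaluation (Chatzi et al., 2024; Chen et al., 2026) or models differences among judges (Xu et al., 2026). Zhou et al. (2026) treat a new model that has no human comparisons at all. Their main result, Theorem 4.2, establishes asymptotic linearity, normality, and variance consistency for their estimator ANCHOR. Their Theorem 4.3 adds semiparametric efficiency. The model, the estimator, and these conclusions are theirs, and we know of no other proof.

ANCHOR belongs to the literature on debiased machine learning. It uses cross-fitting (Chernozhukov et al., 2018) and learns its correction weights by weighted Riesz regression (Chernozhukov et al., 2021; van der Laan et al., 2025). Our final expansion is the usual one from that literature. We also borrow offset symmetrization (Liang et al., 2015) and the device of shrinking a function into a bounded star-shaped class (Bartlett et al., 2005).

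Two features prevent a direct appeal to these general results. First, judges carry no information about the common scale of the scores, so the information per comparison degenerates when human comparisons are a vanishing fraction of the data. Second, the Riesz regression has an unconstrained coefficient vector, and its regressors are estimated from the same training sample. Zhou et al. build their theory around the scale direction. They profile out the bias functions, assume an eigenvalue bound on the complement of that direction, and distinguish two orders for the variance.

We show that this decomposition can be omitted. Let $R$ be the ratio of the total sample size to the human sample size. In the pooled norm, recovering parameters from logits costs a factor of at most $\sqrt R$, while the rescaled true weight has norm at most of order $1/\sqrt R$. The two factors meet in the only delicate term of the Riesz regression and cancel. The normality proof therefore needs no profiled matrix, no perturbation of an inverse, no distinction between cases, and no chaining or peeling. It uses no lemma of Zhou et al.

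The supplement of Zhou et al. was not available to us, so our comparison with their approach rests on their main text. That supplement also fixes their network architecture and their admissible local perturbations. We therefore allow any function classes with the stated approximation and covering rates, and we verify these rates for standard bounded sparse ReLU networks. We prove regularity along every contiguous perturbation, and the lower bound from one explicit path.

Section 2 sets out the model and the stability inequality. Section 3 recalls the estimator, Section 4 states the results, and Section 5 discusses their scope. Supplementary Section A contains the proofs, and Supplementary Section B contains two auxiliary lemmas.

## 2 Problem formulation

### 2.1 Observed comparison data

There are $K$ historical models, a new model $\star$, and $M$ judges, with $K$ and $M$ fixed. Independent samples come from the sources
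$$\mathcal S=\{H,C_1,\dots,C_M\}\cup\{A_m:m\in\mathcal M_A\},\qquad \emptyset\ne\mathcal M_A\subseteq\{1,\dots,M\}.$$
In $H$ and $C_m$, humans and judge $m$, respectively, compare two historical models $I,J$. In $A_m$, judge $m$ compares $I=\star$ with a historical model $J$. A comparison records its source, the pair $(I,J)$, and an outcome $Y\in\{0,1\}$. A judge comparison also records features $Z=(X,X')\in\mathcal X^2$, where $\mathcal X=[-1,1]^d$. We call everything except $Y$ the design.

Conditionally on the allocation to judges, source $q$ supplies $n_q$ independent comparisons with a fixed law $P_q$. Put $n=\sum_q n_q$, $N_J=n-n_H$, and $R=n/n_H$. As in Zhou et al., we assume
$$n_H\to\infty,\qquad \liminf N_J/n_H>0,\qquad \liminf\,\min_{q\ne H}n_q/N_J>0. \tag{2.1}$$
Thus $n_q\asymp n$ for $q\ne H$, and $R\asymp N_J/n_H$.

The pooled law is $P=\sum_q(n_q/n)P_q$. We write $\|\cdot\|$ and $\|\cdot\|_q$ for the $L_2(P)$ and $L_2(P_q)$ norms, and $|\cdot|$ for the Euclidean norm. Constants implicit in $\lesssim$ do not depend on $n$. The sum $\sum_i$ runs over all comparisons, so $\mathbb E\sum_i f_i=nPf$.

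### 2.2 Comparison models and inferential target

Given the design, $Y$ is Bernoulli with mean $\mu=\sigma(\eta)$, where $\sigma$ is the logistic function and
$$\eta=\begin{cases}\theta_I-\theta_J&\text{on }H,\\ c_m(\theta_I-\theta_J)+h_m(Z)&\text{on }C_m\text{ and }A_m.\end{cases}\tag{2.2}$$
The bias is $h_m(x,x')=\psi_m(x)-\psi_m(x')$, with $\psi_m$ continuous and $\|\psi_m\|_\infty\le B_\psi$. The historical scores are $\theta=B\vartheta$, where the columns of $B$ are an orthonormal basis of the zero-sum subspace. The parameter $\beta=(\theta_\star,\vartheta,c)\in\mathbb R^{K+M}$ is restricted by $\|\theta\|_\infty\le B_\theta$, by a compact interval for $\theta_\star$, and by $c\in\mathcal C=[\underline c,\overline c]^M$ with $\underline c>0$.

The target is $T=\ell^\top\beta$ for a fixed $\ell\neq0$. Set $\varepsilon=Y-\mu$, $V=\sigma'(\eta)$, and $\xi=\nabla_\beta\eta$.

### 2.3 Identification

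We retain the three identification assumptions of Zhou et al.

**Assumption 2.1.** The pairs with positive probability under $P_H$ form a connected graph on the historical models.

**Assumption 2.2.** For each $m$ there is $\kappa_m>0$ such that $\|t(\theta_I-\theta_J)+\varphi(X)-\varphi(X')\|_{C_m}\ge\kappa_m|t|$ for all real $t$ and continuous $\varphi$.

**Assumption 2.3.** For $m\in\mathcal M_A$, the law of $Z$ under $P_{A_m}$ has a bounded density with respect to its law under $P_{C_m}$.

Let $\mathcal T_m$ be the $L_2(P_{C_m})$ closure of the differences $\varphi(X)-\varphi(X')$ with $\varphi$ continuous, and let $\mathcal U=\mathbb R^{K+M}\times\prod_m\mathcal T_m$. For $u=(b,g)\in\mathcal U$, let $D[g]$ equal $g_m(Z)$ on $C_m$ and $A_m$, and zero on $H$. Define
$$Lu=b^\top\xi-D[g].$$
Write $b=(\dot\theta_\star,b_\vartheta,b_c)$ and $(\dot\theta_1,\dots,\dot\theta_K)^\top=Bb_\vartheta$. Then $L=L^c$, where for $c'\in\mathcal C$,
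$$L^{c'}u=\begin{cases}\dot\theta_I-\dot\theta_J&\text{on }H,\\ c'_m(\dot\theta_I-\dot\theta_J)+b_{c,m}(\theta_I-\theta_J)-g_m(Z)&\text{on }C_m\text{ and }A_m.\end{cases}$$
The logit $\eta'$ at another parameter $(\beta',h')$ satisfies
$$\eta'-\eta=L^{c'}u=Lu+O(|\beta'-\beta|^2),\qquad u=(\beta'-\beta,\;h-h'). \tag{2.3}$$

**Lemma 2.1 (Stability).** *Under (2.1) and Assumptions 2.1–2.3, uniformly in $u\in\mathcal U$ and $c'\in\mathcal C$, the function $e=L^{c'}u$ satisfies*
$$|b_\vartheta|+|b_c|+\sum_q\|D[g]\|_q\lesssim\|e\|_H+\sum_m\|e\|_{C_m},\qquad |b|\lesssim\sum_q\|e\|_q\lesssim\sqrt R\,\|e\|.$$

The first equality in (2.3) is exact. Lemma 2.1 therefore controls both estimation errors and linear perturbations.

## 3 Estimation and inference

### 3.1 Two-step estimator

Each source is split into $K_{\rm cf}\ge2$ equal folds, with $K_{\rm cf}$ fixed. For a given fold, the remaining comparisons form the training sample. Its empirical measure $\mathbb P_n$ has mean $P$. The logistic loss $\mathcal L(y,\eta)=-y\eta+\log(1+e^\eta)$ is minimized on this sample, within the parameter restrictions, in the following order:

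1. over $\vartheta$ on $H$;
2. over $(c_m,\psi_m)$ on each $C_m$, with $\psi_m$ in a network class $\mathcal F_m$;
3. over $\theta_\star$ on the union of the $A_m$.

Earlier fits are held fixed at each stage. Denote the result by $(\widetilde\beta,\widetilde h)$. The quantities $\widehat\eta,\widehat\mu,\widehat\varepsilon,\widehat V,\widehat\xi,\widehat L$ are evaluated at this fit. Like Zhou et al., we take all minimizers to exist and to be measurable.

### 3.2 Orthogonal correction and inference

Let $\Gamma_m^R$ consist of the pairwise differences of functions in a second network class $\mathcal F_m^R$. The fitted weight is $\widehat a=\widehat L(\widehat w,\widehat\gamma)$, where
$$(\widehat w,\widehat\gamma)\in\operatorname*{argmin}_{b\in\mathbb R^{K+M},\ g_m\in n_H^{-1}\Gamma_m^R}\Big[n\,\mathbb P_n\big\{\widehat V\,(\widehat L(b,g))^2\big\}-2\ell^\top b\Big]. \tag{3.1}$$
This is the criterion of Zhou et al. multiplied by $K_{\rm cf}$. Evaluating each comparison with the fits that exclude its fold gives
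$$\widehat T=\frac1{K_{\rm cf}}\sum_k\ell^\top\widetilde\beta^{(-k)}+\sum_i\widehat a_i\widehat\varepsilon_i,\qquad \widehat v^2=\sum_i(\widehat a_i\widehat\varepsilon_i)^2.$$

**Lemma 3.1 (Population weights).** *Under the conditions of Lemma 2.1, there is a unique $(w,\gamma)\in\mathcal U$ such that $a=L(w,\gamma)$ satisfies*
$$nP(Va\,Lu)=\ell^\top b\qquad\text{for all }u=(b,g)\in\mathcal U. \tag{3.2}$$
*With $v^2=nP(Va^2)$, we have $0<v\lesssim n_H^{-1/2}$ and $|w|\lesssim v\,n_H^{-1/2}$.*

Equation (3.2) combines the two cancellation identities of Zhou et al. By uniqueness, $a$ and $v$ are their population weight and standard deviation.

## 4 Theoretical analysis

We first bound the errors of the fitted logits and weights, and then turn to normality and efficiency. Condition (2.1) and Assumptions 2.1–2.3 hold throughout.

### 4.1 Rates for the fitted logits and weights

**Assumption 4.1.** For each $m$, the function $\psi_m$ lies in a fixed Hölder ball of order $s_m>0$. Also $n_H\gamma_m(Z)=\lambda_m(X)-\lambda_m(X')$ almost surely, where $\lambda_m$ may depend on $n$ but lies in a fixed Hölder ball of order $t_m>0$.

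These are the two smoothness assumptions of Zhou et al., without their restriction $t_m>d/2$. We always use this continuous version of $\gamma$. Define
$$r=n_H^{-1/2}+\max_m n^{-s_m/(2s_m+d)}\log^2n,\qquad \rho=r+\max_m n^{-t_m/(2t_m+d)}\log^2n.$$
By (2.1), $r$ and $\rho$ have the orders of their $r_\eta$ and $r_\eta+r_\lambda$.

**Assumption 4.2.** For $(\mathcal F,\phi,\delta)=(\mathcal F_m,\psi_m,r)$ and $(\mathcal F_m^R,\lambda_m,\rho)$, the class $\mathcal F$ consists of continuous functions bounded uniformly in $n$, and:

- (a) some member of $\mathcal F$ is within $C\delta$ of $\phi$ in supremum norm;
- (b) on any $4n$ points, $\mathcal F$ is covered by $\exp(Cn\delta^2)$ supremum-norm balls of radius $1/n$.

This assumption specifies the estimator's function classes. Lemma B.2 verifies it for sparse ReLU networks, with or without a bound on the weights.

**Proposition 4.1 (Rates).** *Under Assumptions 4.1 and 4.2, for each fold,*
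$$|\widetilde\beta-\beta|+\|\widehat\eta-\eta\|=O_p(r).$$
*If also $\sqrt R\,\rho\to0$, then $\|\widehat a-a\|=O_p(\rho/n_H)$.*

### 4.2 Asymptotic normality and variance estimation

The product-rate condition $\Delta_{\ell,n}\to0$ of Zhou et al. is equivalent to
$$Rr\rho=o(v). \tag{4.1}$$

**Theorem 4.2 (Asymptotic normality and variance estimation).** *Under Assumptions 4.1 and 4.2 and condition (4.1),*
$$\widehat T-T=\sum_i a_i\varepsilon_i+o_p(v),\qquad \frac{\widehat T-T}{v}\rightsquigarrow N(0,1),\qquad \frac{\widehat v^2}{v^2}\to_p1.$$
*Consequently $(\widehat T-T)/\widehat v\rightsquigarrow N(0,1)$.*

To compare the hypotheses with the original ones, define the information matrices
$$b^\top\mathcal Jb=\inf_g\,nP\big\{V(L(b,g))^2\big\},\qquad \mathcal J_H=P_H(V\xi\xi^\top),\qquad \mathcal J=n_H\mathcal J_H+N_J\mathcal J_J.$$
Let $v_0$ be the unit vector along $(\theta_\star,\vartheta,-c)$. Since $L(v_0,0)$ vanishes on the judge sources, $\mathcal J_Jv_0=0$. Zhou et al. additionally assume that, for some $\kappa_J>0$ and all large $n$,
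$$b^\top\mathcal J_Jb\ge\kappa_J|b|^2\qquad\text{whenever }b^\top v_0=0. \tag{4.2}$$
Theorem 4.2 does not require (4.2). That condition fails, for example, if some historical model is never shown to a judge. Moving its score relative to all the others then changes no judge logit, and this direction is not parallel to $v_0$.

### 4.3 Semiparametric efficiency

A *local perturbation* is a sequence of laws in the model, with the same sample sizes, that is contiguous to the true sequence. Its parameter $(\beta',h')$ and its design laws may vary with $n$. An estimator $T_n$ is *regular* along it if $(T_n-\ell^\top\beta')/v$ has the same limit law under the perturbation as $(T_n-T)/v$ has under the truth.

The truth is *interior* if $\beta$ is interior to its parameter set and each $\psi_m$ can be chosen with $\|\psi_m\|_\infty<B_\psi$. The lower bound uses the path with unchanged design laws and
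$$(\beta_x,h_x)=(\beta+xw/v,\;h-x\gamma/v),\qquad x\in\mathbb R. \tag{4.3}$$
Finally, put $B_\ell=(\ell^\top v_0)^2/(n_Hv_0^\top\mathcal J_Hv_0)$.

**Theorem 4.3 (Efficiency bound).** *Assume the conditions of Theorem 4.2.*

*(i) The estimator $\widehat T$ is regular along every local perturbation.*

*(ii) At an interior point, (4.3) is a local perturbation for each $x$. If $T_n$ is regular along all of these, the limit law of $(T_n-T)/v$ is the convolution of $N(0,1)$ with another law. Hence $v^2$ is the efficiency bound, and $\widehat T$ attains it.*

*(iii) We have $v^2=\ell^\top\mathcal J^{-1}\ell$. If (4.2) holds, then $0\le v^2-B_\ell\lesssim N_J^{-1}$. In that case $v^2\asymp n_H^{-1}$ when $\ell^\top v_0\ne0$, and $v^2\asymp N_J^{-1}$ otherwise.*

Parts (i) and (ii) give efficiency for any class of local perturbations that contains (4.3). The scale direction enters only in part (iii), whose statement refers to it.

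## 5 Discussion

The proof separates the validity of ANCHOR from the size of its variance. Validity follows from the stability inequality, which uses only the identification assumptions. Condition (4.2) serves to locate the variance relative to the human-scale bound $B_\ell$.

We have kept the estimator and the product-rate condition unchanged, and we do not claim that (4.1) is necessary. Its factor $R$ comes from fitting the bias component of the weights on the scale $n_H^{-1}$. Whether another scaling permits faster growth of the judge sample is left open.

---

# Supplementary material

## A Proofs

All true and fitted logits are uniformly bounded, so $V\asymp\widehat V\asymp1$. Norms and $P$-integrals of fitted functions are taken with the fit held fixed. For a random $X\geq0$, the notation $O_p(X)$ means $O_p(1)X$.

Our only empirical-process tool is Lemma B.1. It states that, uniformly over a bounded class of complexity $\delta$ as defined there, and for any fixed $\kappa>0$,
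$$|(\mathbb P_n-P)G|\le\kappa\|G\|^2+O_p(\delta^2). \tag{A.1}$$

### A.1 Proofs of Lemmas 2.1 and 3.1

*Proof of Lemma 2.1.* Connectivity gives $|b_\vartheta|\lesssim\|e\|_H$. On $C_m$ we then have
$$\|b_{c,m}(\theta_I-\theta_J)-g_m\|_{C_m}\lesssim\|e\|_{C_m}+\|e\|_H.$$
Assumption 2.2 extends to $\mathcal T_m$ by continuity and gives the same bound for $|b_{c,m}|$. The bound passes to $\|g_m\|_{C_m}$ by the triangle inequality, and to $\|g_m\|_{A_m}$ by Assumption 2.3. This proves the first claim.

On any $A_m$,
$$c'_m\dot\theta_\star=e+c'_m\dot\theta_J-b_{c,m}(\theta_\star-\theta_J)+g_m,$$
so $|\dot\theta_\star|\lesssim\sum_q\|e\|_q$. Finally, $\|e\|_q\le(n/n_q)^{1/2}\|e\|\lesssim\sqrt R\,\|e\|$. ∎

*Proof of Lemma 3.1.* By Lemma 2.1, for each $n$ the form $nP(V\,Lu\,Lu')$ is an inner product equivalent to the usual one on the Hilbert space $\mathcal U$. The Riesz representation theorem gives a unique solution of (3.2), and $v>0$ because $\ell\neq0$. Lemma 2.1 also gives
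$$|w|\lesssim\sqrt R\,\|a\|\asymp\sqrt{R/n}\;v=v\,n_H^{-1/2}.$$
Taking $u=(w,\gamma)$ in (3.2) yields $v^2=\ell^\top w\lesssim v\,n_H^{-1/2}$. ∎

Together with Assumption 4.1, these bounds imply
$$n_H|w|\lesssim1,\qquad n_H\|a\|_\infty\lesssim1,\qquad n_H\|a\|\lesssim R^{-1/2}. \tag{A.2}$$

### A.2 Proof of Proposition 4.1

*Human fit.* Write the human logit as $z^\top\vartheta$, and put $b=\widetilde\vartheta-\vartheta$. The fit has no larger loss than the truth, and the loss is strongly convex on bounded intervals. Hence
$$\sum(z_i^\top b)^2\lesssim b^\top\sum\varepsilon_iz_i,$$
where the sums run over the human training sample. By connectivity and the law of large numbers, the left side is $\gtrsim n_H|b|^2$ with probability tending to one. The centered sum on the right is $O_p(\sqrt{n_H})$. Thus $|b|=O_p(n_H^{-1/2})$.

*Judge fits.* Suppose that, on a set $Q$ of sources, $\widehat\eta$ has no larger training loss than a competitor $\bar\eta$. The competitor may be random, provided it has the form (2.2) with admissible $\beta$ and biases from the classes $\mathcal F_m$. Put
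$$x=\|1_Q(\widehat\eta-\eta)\|,\qquad y=\|1_Q(\bar\eta-\eta)\|,\qquad G=1_Q\{\mathcal L(Y,\widehat\eta)-\mathcal L(Y,\bar\eta)\}.$$
Then $\mathbb P_nG\le0$ and $\|G\|\le x+y$. Taylor expansion at $\eta$ gives $PG\ge c_0x^2-y^2$ for a constant $c_0>0$. The function $G$ lies in a class of complexity $r$, so (A.1) with $\kappa=c_0/4$ yields
$$x=O_p(y+r).$$

First take $Q=\{C_m\}$. As competitor use $\widetilde\vartheta$, the true $c_m$, and the approximant to $\psi_m$ from Assumption 4.2(a). Then $y=O_p(r)$, so $\|\widehat\eta-\eta\|_{C_m}=O_p(r)$. By (2.3) and the first part of Lemma 2.1, $|\widetilde c-c|$ and every $\|D[\widetilde h-h]\|_q$ are $O_p(r)$.

Next take $Q=\{A_m:m\in\mathcal M_A\}$, with competitor $(\theta_\star,\widetilde\vartheta,\widetilde c,\widetilde h)$. Again $y=O_p(r)$. We now have $\|\widehat\eta-\eta\|_q=O_p(r)$ for every source, and the second part of Lemma 2.1 gives $|\widetilde\beta-\beta|=O_p(r)$.

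*Riesz fit.* Rescale the weights by $n_H$. Choose $\bar\gamma_m\in\Gamma_m^R$ within $O(\rho)$ of $n_H\gamma_m$ in supremum norm, and set
$$\alpha=n_Ha,\qquad \bar\alpha=\widehat L(n_Hw,\bar\gamma),\qquad u=(b,g)=n_H(\widehat w,\widehat\gamma)-(n_Hw,\bar\gamma).$$
Let $f=\widehat Lu=n_H\widehat a-\bar\alpha$ and $\tau=1+|b|$. The functions $\alpha$, $\bar\alpha$, and $g$ are uniformly bounded. Since $\|\widehat\xi-\xi\|_\infty+\|\widehat V-V\|=O_p(r)$,
$$\|\bar\alpha-\alpha\|+\|\widehat V\bar\alpha-V\alpha\|=O_p(\rho),\qquad \|f-Lu\|=O_p(r|b|). \tag{A.3}$$
It suffices to show that $\|f\|=O_p(\rho)$.

Compare the minimizer in (3.1) with $(w,\bar\gamma/n_H)$, and multiply by $n_H^2/n$. With $G=\widehat Vf(f+2\bar\alpha)$, identity (3.2) gives
$$\mathbb P_nG\le 2R^{-1}\ell^\top b=2P(V\alpha\,Lu).$$
Although $b$ is unconstrained, $b/\tau$ and $1/\tau$ are bounded. Thus $G/\tau^2$ lies in a bounded class of complexity $\rho$, and $\|G/\tau^2\|\lesssim\|f\|/\tau$. For small enough $\kappa$, (A.1) gives
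$$(P-\mathbb P_n)G\le\tfrac12P(\widehat Vf^2)+O_p(\tau^2\rho^2).$$
Adding the last two displays and rearranging, we obtain
$$\tfrac12P(\widehat Vf^2)\le2P\{(V\alpha-\widehat V\bar\alpha)f\}+2P\{V\alpha(Lu-f)\}+O_p(\tau^2\rho^2).$$
By (A.3), the first term on the right is $O_p(\rho\|f\|)$ and the second is $O_p(r\|\alpha\||b|)$. Here the powers of $R$ cancel. By (A.2) and Lemma 2.1,
$$\|\alpha\|\,|b|\lesssim R^{-1/2}\cdot R^{1/2}\|Lu\|\le\|f\|+O_p(r\tau).$$
It follows that $\|f\|^2=O_p(\rho\|f\|+\tau^2\rho^2)$. Hence $\|f\|$ and $\|Lu\|$ are both $O_p(\tau\rho)$. A final use of Lemma 2.1 gives
$$\tau=1+|b|\le1+O_p(\sqrt R\,\rho)\,\tau=1+o_p(1)\,\tau.$$
Therefore $\tau=O_p(1)$ and $\|f\|=O_p(\rho)$. ∎

### A.3 Proof of Theorem 4.2

We have $\rho\ge r\ge n_H^{-1/2}\ge n^{-1/2}$ and $v\lesssim n_H^{-1/2}$. Condition (4.1) therefore implies
$$R\rho\le\sqrt{n_H}\,Rr\rho\to0,\qquad \frac{\sqrt n\,\rho}{n_H}\le Rr\rho=o(v),\qquad \|a\|_\infty\lesssim r^2=o(v). \tag{A.4}$$
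In particular, both parts of Proposition 4.1 apply.

*Leading term.* The variables $a_i\varepsilon_i$ are independent, centered, and uniformly $o(v)$, and their variances sum to $v^2$. Lindeberg's theorem gives $v^{-1}\sum_ia_i\varepsilon_i\rightsquigarrow N(0,1)$. Moreover,
$$v^{-2}\sum_ia_i^2\varepsilon_i^2\to_p1,\qquad v^{-2}\sum_ia_i^2V_i\to_p1, \tag{A.5}$$
because each has mean one and variance at most $\|a\|_\infty^2/v^2$.

*Bias.* For any other parameter $(\beta',h')$, Taylor's theorem gives $\mu'-\mu=V(\eta'-\eta)+O((\eta'-\eta)^2)$. Combining (2.3), (3.2), and $n\|a\|_\infty\lesssim R$ yields
$$nP\{a(\mu'-\mu)\}=\ell^\top(\beta'-\beta)+O\big(R\|\eta'-\eta\|^2+R|\beta'-\beta|^2\big). \tag{A.6}$$

*Remainder.* Fix a fold and put
$$F=\widehat a\widehat\varepsilon-a\varepsilon=(\widehat a-a)\widehat\varepsilon-a(\widehat\mu-\mu).$$
Proposition 4.1 and (A.2) give $\|F\|=O_p(\rho/n_H)$, so $n\|F\|^2=o_p(v^2)$ by (A.4). Since $\varepsilon$ is centered given the design, (A.6) gives
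$$\begin{aligned}nPF&=-nP\{a(\widehat\mu-\mu)\}-nP\{(\widehat a-a)(\widehat\mu-\mu)\}\\&=-\ell^\top(\widetilde\beta-\beta)+O_p(Rr\rho).\end{aligned}$$

Now condition on the training sample. The sum of $F_i$ over the held-out fold has mean $nPF/K_{\rm cf}$. Its variance and the mean of the corresponding sum of $F_i^2$ are both at most $n\|F\|^2$. Chebyshev's and Markov's inequalities, with (4.1), give
$$\frac{\ell^\top(\widetilde\beta-\beta)}{K_{\rm cf}}+\sum_{i\in\text{fold}}F_i=o_p(v),\qquad \sum_{i\in\text{fold}}F_i^2=o_p(v^2).$$
Summing the first relation over folds proves the expansion, and hence normality. The second relation and the triangle inequality in $\mathbb R^n$ give
$$\Big|\widehat v-\Big(\sum_ia_i^2\varepsilon_i^2\Big)^{1/2}\Big|=o_p(v).$$
Thus $\widehat v/v\to_p1$ by (A.5), and Slutsky's lemma completes the proof. ∎

### A.4 Proof of Theorem 4.3

*Part (i).* Let $P'$ be the pooled law of a local perturbation, and let $d_H^2=\int(\sqrt{dP'}-\sqrt{dP})^2$. We first bound $d_H$, following Oosterhoff and van Zwet (1979). The Hellinger affinity of the two product laws is at most $\exp(-nd_H^2/2)$. Contiguity keeps it away from zero, since otherwise the laws would separate along a subsequence. Hence $d_H\lesssim n^{-1/2}$.

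If $\pi,\pi'$ are the pooled design densities, then
$$\sqrt\pi\,|\sqrt{\mu'}-\sqrt\mu|\le|\sqrt{\pi'\mu'}-\sqrt{\pi\mu}|+|\sqrt{\pi'}-\sqrt\pi|.$$
Each term on the right has $L_2$ norm at most $d_H$. The logits are bounded, so $\|\eta'-\eta\|\lesssim n^{-1/2}$. By (2.3) and Lemma 2.1, $|\beta'-\beta|\lesssim n_H^{-1/2}$.

Under the truth, $\sum_ia_i(\mu_i'-\mu_i)$ has mean $\ell^\top(\beta'-\beta)+O(Rr^2)$ by (A.6), and variance $O(\|a\|_\infty^2)=o(v^2)$. Also
$$\mathbb E\sum_ia_i^2|V_i'-V_i|\lesssim n\|a\|_\infty\|a\|\,\|\eta'-\eta\|\lesssim\|a\|_\infty v=o(v^2).$$
Theorem 4.2 and (A.5) therefore give
$$\widehat T-\ell^\top\beta'=\sum_ia_i(Y_i-\mu_i')+o_p(v),\qquad v^{-2}\sum_ia_i^2V_i'\to_p1.$$
By contiguity, both relations also hold under the perturbation. There, Lindeberg's theorem applies conditionally on the designs and gives the limit $N(0,1)$.

*Part (ii).* We have $|w|/v\lesssim n_H^{-1/2}$ and $\|\gamma\|_\infty/v\to0$. Thus (4.3) belongs to the model for large $n$. Its target is $T+xv$, because $\ell^\top w=v^2$. By (2.3), its logit differs from the truth by
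$$e=xa/v+O(n_H^{-1}).$$
This is uniformly $o(1)$. The last term has sum of squares $O(n/n_H^2)=O(R\rho^2)=o(1)$. By (A.5), the log likelihood ratio is therefore
$$\sum_i\big\{\varepsilon_ie_i-\tfrac12V_ie_i^2+O(|e_i|^3)\big\}=xS_n-\tfrac12x^2+o_p(1),$$
where $S_n=v^{-1}\sum_ia_i\varepsilon_i\rightsquigarrow N(0,1)$.

Such an expansion implies contiguity by Le Cam's first lemma. We now use the convolution theorem (Hájek, 1970; van der Vaart and Wellner, 1996, Theorem 3.11.2). It states that if the expansion holds for every $x$, and $Z_n-x$ has under the $x$-th law a limit distribution free of $x$, then that distribution is the convolution of $N(0,1)$ with some law. Apply it to $Z_n=(T_n-T)/v$.

In particular, suppose $T_n-T=\sum_i\phi_i+o_p(v)$ with centered summands. The portmanteau theorem then gives $\liminf v^{-2}\operatorname{Var}(\sum_i\phi_i)\ge1$. By part (i) and Theorem 4.2, $\widehat T$ attains this bound.

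*Part (iii).* By (3.2),
$$2\ell^\top b-nP\{V(Lu)^2\}=v^2-nP\{V(Lu-a)^2\}.$$
The matrix $\mathcal J$ is positive definite by Lemma 2.1. Maximizing first over $g$ and then over $b$ gives
$$v^2=\sup_b\,(2\ell^\top b-b^\top\mathcal Jb)=\ell^\top\mathcal J^{-1}\ell.$$

Assumption 2.2 forces $\theta\ne0$, so $v_0^\top\mathcal J_Hv_0>0$ by connectivity. The fixed hyperplane $\mathcal Z=\{z:z^\top\mathcal J_Hv_0=0\}$ is thus complementary to $v_0$. It is also $\mathcal J$-orthogonal to $v_0$, because $\mathcal J_Jv_0=0$. The supremum splits accordingly:
$$v^2=B_\ell+\sup_{z\in\mathcal Z}\,(2\ell^\top z-z^\top\mathcal Jz).$$
Under (4.2), $z^\top\mathcal Jz\asymp N_J|z|^2$ on $\mathcal Z$. Hence $v^2-B_\ell\asymp|\Pi_{\mathcal Z}\ell|^2/N_J$, where $\Pi_{\mathcal Z}$ is the orthogonal projection onto $\mathcal Z$. If $\ell^\top v_0\neq0$, then $B_\ell\asymp n_H^{-1}\gtrsim N_J^{-1}$. If $\ell^\top v_0=0$, then $B_\ell=0$ and $\Pi_{\mathcal Z}\ell\ne0$. ∎

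## B Auxiliary results

### B.1 A uniform deviation bound

Let $n\delta^2\ge\log n$. A class of functions has *complexity $\delta$* if it is bounded uniformly in $n$ and, on any $2n$ comparisons, is covered by $\exp(Cn\delta^2)$ supremum-norm balls of radius $C/n$.

Single bounded functions and bounded sets of constants have this property. It is preserved by sums, products, and composition with Lipschitz maps, as one sees by combining covers. The two classes used in Section A.2 are built by finitely many such operations from bounded scalars, fixed bounded functions, and the classes in Assumption 4.2. They therefore have complexities $r$ and $\rho$, respectively.

**Lemma B.1.** *If $\mathcal G$ has complexity $\delta$, then (A.1) holds uniformly in $G\in\mathcal G$ for every fixed $\kappa>0$.*

*Proof.* We use offset symmetrization (Liang et al., 2015). Enlarge $\mathcal G$ to contain zero and to be closed under negation. Let $(O_i)$ be the training sample, of size $n'\asymp n$, and let $(O_i')$ be an independent copy. Let $\zeta_i$ be independent random signs, and put $z_i=G(O_i)-G(O_i')$.

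Apply Jensen's inequality, swap $O_i$ with $O_i'$ according to $\zeta_i$, and use $G(O_i)^2+G(O_i')^2\ge z_i^2/2$. This gives
$$\mathbb E\sup_G\big\{(\mathbb P_n-P)G-\kappa(\mathbb P_n+P)G^2\big\}\le\frac1{n'}\,\mathbb E\sup_G\sum_i\Big(\zeta_iz_i-\frac\kappa2z_i^2\Big).$$
Condition on both samples and replace $\mathcal G$ by its cover, which changes the right side by $O(1/n)$. For each element of the cover, $\cosh t\le e^{t^2/2}$ gives
$$\mathbb E_\zeta\exp\Big\{\kappa\sum_i\Big(\zeta_iz_i-\frac\kappa2z_i^2\Big)\Big\}\le1.$$
By Jensen's inequality, the expected maximum of the sums over the cover is at most $Cn\delta^2/\kappa$. Markov's inequality now yields, uniformly in $G$,
$$|(\mathbb P_n-P)G|\le\kappa(\mathbb P_n+P)G^2+O_p(\delta^2).$$
Apply this to the class of squares, with $\kappa$ so small that $\kappa G^4\le G^2/2$. The result is $\mathbb P_nG^2\le3PG^2+O_p(\delta^2)$. Substituting it into the display and replacing $\kappa$ by $\kappa/4$ proves (A.1). ∎

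### B.2 Sparse ReLU networks

**Lemma B.2.** *Let $\phi$ lie in a Hölder ball of order $s$ and radius $B_0$ on $\mathcal X$, and put $U_n=n^{d/(2s+d)}$. Let $\mathcal F$ consist of the ReLU networks with:*

- *depth of order $\log n$, and at least $C_0(s,d)\log n$;*
- *hidden widths between a constant multiple of $U_n$ and a power of $n$;*
- *at most $S\asymp U_n\log n$ nonzero parameters, either unrestricted or confined to $[-1,1]$;*
- *output bounded by, or clipped at, a fixed $\bar B\ge B_0$.*

*Then Assumption 4.2(a) and (b) hold with $\delta=n^{-s/(2s+d)}\log^2n$.*

*Proof.* We use three published facts.

1. For integers $k\ge1$ and $U\ge C$, a function in such a Hölder ball on $[0,1]^d$ is uniformly within $C(U2^{-k}+U^{-s/d})$ of a ReLU network of depth at most $C_1(s,d)k$ and width at most $CU$. The network has at most $CUk$ nonzero parameters, all in $[-1,1]$ (Schmidt-Hieber, 2020, Theorem 5).
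2. A ReLU architecture with $S$ parameters and depth $\Lambda$ has pseudo-dimension $O(S\Lambda\log S)$ (Bartlett et al., 2019).
3. A class bounded by $\bar B$ with pseudo-dimension $p$ has, on any $k$ points, a supremum-norm $\epsilon$-cover of size at most $(1+2\bar Bk/\epsilon)^p$ (Anthony and Bartlett, 1999, Theorem 12.2).

For (a), use the first fact with $k=\lceil\log_2n\rceil$ and $U$ a small multiple of $U_n$. The error is $O(n^{-s/(2s+d)})$. One extra layer maps $\mathcal X$ to $[0,1]^d$, and identity layers fill out the depth using $O(\log n)$ parameters. Shrinking the output layer to respect the bound $\bar B$ at most doubles the error.

For (b), there are $n^{O(S)}$ sparsity patterns. Each has pseudo-dimension $O(S\log^2n)$ by the second fact, and bounding or clipping the output cannot increase it. The third fact bounds the logarithm of the total covering number by
$$O(S\log^3n)=O(U_n\log^4n)=O(n\delta^2).\qquad∎$$
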